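\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmannounce}{Theorem}
\renewcommand{\thethmannounce}{\Alph{thmannounce}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}

\title{Determinants and positive isomorphisms of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic Kirchberg--Phillips question turns on whether the sign of $\det(I-A_E)$ is a Morita invariant of the Leavitt path algebra of a graph $E$. We prove this, over an arbitrary field, for equivalences that send paths to matrices over the path algebra and vertices to primitive idempotents of that matrix ring. When $E$ has one vertex we also allow idempotents of rank two. No grading, involution or diagonal is assumed to be preserved. The main tool is a factorization theorem for inclusions of complete path algebras, which also gives a criterion for the Cartan determinant of a finite-dimensional algebra to be $1$. The general question is not settled here.
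\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a field and let $E$ be a finite strongly connected graph, not a cycle, with adjacency matrix $A_E$. The Grothendieck group of the Leavitt path algebra $L(E)$ is the cokernel of $I-A_E^{t}$ (see \cite{AMP}). So the Morita class of $L(E)$ determines the absolute value of
\[
\Delta(E)=\det(I-A_E).
\]
Conversely, this group and the sign of $\Delta(E)$ together determine $L(E)$ up to Morita equivalence \cite{ALPS}. The algebraic Kirchberg--Phillips question \cite{AALP,ALPS} asks whether the sign can be dispensed with. The test case compares the Leavitt algebra $L_2$ with its Cuntz splice $L_{2-}$. Their graphs have adjacency matrices
\[
(2)\qquad\text{and}\qquad\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
with $\Delta=-1$ and $\Delta=1$. The corresponding $C^*$-algebras are isomorphic \cite{Rordam}. See \cite{Khanh} for a recent discussion of the algebraic problem.

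The sign is known to be invariant under isomorphisms that preserve enough extra structure. For diagonal-preserving isomorphisms this follows from \cite{MM} and the reconstruction of the groupoid in \cite{ABHS}. Over $\mathbb Z$ the two algebras above are not $*$-isomorphic \cite{JS}. Graded Morita equivalence was recently identified with strong shift equivalence \cite{BD}.

We consider a different hypothesis. Let $F$ be a second strongly connected graph and $\bw=(w_1,\dots,w_m)$ a sequence of its vertices, with repetitions allowed. Write $\M_{\bw}(L(F))$ for the algebra of $m\times m$ matrices with $(a,b)$ entry in $w_aL(F)w_b$. It is Morita equivalent to $L(F)$, and it contains the algebra $\M_{\bw}(kF)$ formed in the same way from the path algebra. We call an isomorphism of $k$-algebras
\[
\varphi: L(E)\ra \M_{\bw}(L(F))
\]
\emph{positive} if $\varphi(kE)\subset \M_{\bw}(kF)$, and we call $m-|E^0|$ its \emph{excess}. The image of an edge may involve arbitrary linear combinations of paths of different lengths. Nothing is assumed about $\varphi^{-1}$.

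\begin{thmannounce}[Theorem \ref{thm:Leavitt}]
\label{thmannounce:Leavitt}
Let $k$ be any field and let $\varphi$ be a positive isomorphism. Suppose that the excess is $0$, or that $E$ has one vertex and the excess is $1$. Then $\Delta(E)=\Delta(F)$.
\end{thmannounce}

For example, there is no positive isomorphism from $L_{2-}$ onto $\M_3(L_2)\cong L_2$. Nor is there one from $L_2$ onto $\M_{\bw}(L(F))$ with $m\leq 2$, for any $F$ with $\Delta(F)=1$. Theorem \ref{thmannounce:Leavitt} is a partial result: we have not been able to remove the bound on the excess. Remark \ref{rem:limit} explains where the argument stops.

The proof takes place in the completed path algebras. A positive isomorphism gives an inclusion $R\subset\Gamma$ of such algebras, where $\Gamma$ is finitely generated and projective as a left $R$-module, and $\Gamma/R$ is killed on the right by a power of the radical of $R$. We call such an inclusion a \emph{modification}.

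\begin{thmannounce}[Theorem \ref{thm:factorization}]
\label{thmannounce:factorization}
A modification that is bijective on vertices is a composite of elementary ones. In each of these, the smaller algebra consists of the paths that do not end in a given edge, and that edge is not a loop.
\end{thmannounce}

An elementary modification is a row operation as used in the theory of flow equivalence \cite{Franks}, or an elimination step in the theory of codes \cite{BPR}. What has to be proved is that a suitable edge exists after a nonlinear change of coordinates. We find it through the kernel of $\Gamma\otimes_R\Gamma\ra\Gamma$, which is projective on one side and nilpotent on the other.

Theorem \ref{thmannounce:factorization} also bears on the Cartan determinant conjecture, for which see \cite{Zacharia,Wilson} and the recent papers \cite{Enomoto,CG}. It gives a criterion for a Cartan matrix to be a product of nonnegative elementary matrices (Corollary \ref{cor:Cartan}).

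The paper is organized as follows. Section 1 collects facts about complete path algebras. Section 2 studies modifications and proves Theorem \ref{thmannounce:factorization}. Section 3 contains the two applications.

\subsection*{Conventions.}
\begin{itemize}
\item Graphs are finite unless stated otherwise. An edge $e$ goes from $s(e)$ to $r(e)$, paths are composed from left to right, and $A_E(v,w)$ is the number of edges from $v$ to $w$.
\item If $E$ has no sinks, $L(E)$ is obtained from $kE$ by adjoining elements $e^*=r(e)e^*s(e)$ with $e^*f=\delta_{ef}\,r(e)$ and $\sum_e ee^*=1$. It is $\mathbb Z$-graded, contains $kE$, and is spanned by the elements $\alpha\beta^*$ for paths $\alpha,\beta$.
\item $e_{ij}$ denotes an integer matrix unit.
\end{itemize}

\section{Preliminaries on complete path algebras}

\subsection{Set up and definitions}

A \emph{complete path algebra} is a topological $k$-algebra $R$ together with an isomorphism to $\widehat{kE}=\prod_{n\geq0}(kE)_n$ for some graph $E$. We write $S_R$ for the span of the vertices, $V_R$ for the span of the edges, and $J_R=V_RR=RV_R$ for the radical. The graph is determined by the algebra, since $A_E(v,w)=\dim v(J_R/J_R^2)w$. Every finitely generated projective left $R$-module is a direct sum of modules $Rv$ with $v$ a vertex.

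These algebras are linearly compact, and we use three standard consequences.
\begin{enumerate}
\item A finitely generated submodule of a finitely generated projective module is closed.
\item A closed subspace of finite codimension is open.
\item A decreasing sequence of open subspaces with zero intersection is a basis of neighborhoods of $0$.
\end{enumerate}

\subsection{Projective modules}

\begin{lem}
\label{lem:projective}
Let $M$ be a left $R$-module that is complete and separated for the filtration $J_R^nM$. Suppose that $V_R\otimes_{S_R}M\ra M$ is injective with finite-dimensional cokernel, and let $U$ be an $S_R$-linear complement to its image. Then $R\otimes_{S_R}U\ra M$ is an isomorphism.

In particular, a submodule of a finitely generated projective module is again finitely generated and projective if it is either finitely generated or open.
\end{lem}

\begin{proof}
By induction on $n$,
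\[
M=\bigoplus_{i<n}\bigl(V_R^{\otimes i}\otimes_{S_R}U\bigr)\oplus J_R^nM.
\]
The first claim follows on passing to the limit. For the second, the submodules in question are closed, the injectivity hypothesis passes to submodules, and $M/J_RM$ is finite-dimensional in both cases.
\end{proof}

For a finitely generated projective module $M\cong\bigoplus_v(Rv)^{m_v}$ we write $[M]$ for the column vector $(m_v)$. The simple module at $w$ has the resolution
\begin{equation}
\label{eq:resolution}
0\ra\bigoplus_{r(e)=w}Rs(e)\ra Rw\ra k\ra0 .
\end{equation}
Hence, if $M'\subset M$ is open and $M/M'$ has dimension vector $d$, then
\begin{equation}
\label{eq:Schreier}
[M]-[M']=(I-A_E)\,d .
\end{equation}

\begin{lem}
\label{lem:coordinates}
Let $j$ be a vertex, and let $x_a\in v_aJ_Rj$ be elements such that $\bigoplus_aRv_a\ra J_Rj$ is an isomorphism. Then $R$ has a presentation as a complete path algebra with the same vertices, in which the $x_a$ are the edges ending at $j$.
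\end{lem}

\begin{proof}
The $x_a$ give a basis of $(J_R/J_R^2)j$. Consider the continuous endomorphism of $R$ that sends the edges ending at $j$ to the $x_a$, respecting sources, and fixes the vertices and the other edges. It is bijective on $J_R/J_R^2$, hence on the associated graded algebra, hence on $R$.
\end{proof}

\section{Determinant of a modification}

\subsection{Modifications and derivations}

Let $R=\widehat{kE}$ and $\Gamma=\widehat{kF}$, and write $J=J_\Gamma$.

\begin{defn}
A continuous homomorphism $R\ra\Gamma$ is a \emph{modification} if
\begin{enumerate}
\item[(M0)] it sends $J_R$ into $J$, and each vertex to a nonempty sum of vertices;
\item[(M1)] $\Gamma$ is a finitely generated projective left $R$-module;
\item[(M2)] $\Gamma J_R^r$ lies in the image of $R$ for some $r$.
\end{enumerate}
Its \emph{excess} is $|F^0|-|E^0|$.
\end{defn}

Assume (M0) and (M1). The map $R\ra\Gamma$ of projective left $R$-modules is injective modulo $J_R$, because $S_R\ra\Gamma/J$ is injective. So it has a left $R$-linear retraction $\pi$, and we regard $R$ as a subalgebra of $\Gamma$. Each $J_R^n\Gamma$ is a finitely generated right ideal of finite codimension. It is therefore open and contains a power of $J$.

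Put
\[
\Omega=\ker(\Gamma\otimes_R\Gamma\ra\Gamma),\qquad d\gamma=1\otimes\gamma-\gamma\otimes1 .
\]
The map $d$ is a derivation that vanishes on $R$, and its image generates $\Omega$ as a left $\Gamma$-module. As a left $\Gamma$-module $\Omega$ is a summand of $\Gamma\otimes_R\Gamma$, so it is finitely generated and projective by (M1).

\begin{lem}
\label{lem:Omega}
Assume \textup{(M0)} and \textup{(M1)}. Then $\ker d=R$, and the following are equivalent:
\begin{enumerate}
\item condition \textup{(M2)} holds;
\item for some $r$ and some set of topological generators $\gamma$ of the algebra $\Gamma$, one has $\gamma J_R^r\subset R$;
\item $\Omega J^s=0$ for some $s$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d\gamma=0$, apply $a\otimes b\mapsto a\pi(b)$ to get $\gamma=\pi(\gamma)\in R$.

Clearly (1) implies (2). Note that $(d\gamma)x=d(\gamma x)$ for $x\in R$.

Assume (2) and choose $s$ with $J^s\subset J_R^r\Gamma$. The set of $\gamma$ with $(d\gamma)J^s=0$ contains the given generators. It is a subalgebra by the Leibniz rule, since $J^s$ is an ideal. To see that it is closed, give $\Gamma\otimes_R\Gamma$ its $J$-adic topology as a left module. Right multiplications are left linear, hence continuous. The map $d$ is continuous because it sends the open subspace $J_R^n\Gamma$ into $J^n(\Gamma\otimes_R\Gamma)$. So the set is all of $\Gamma$, which gives (3).

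Assume (3). For $x\in J_R^s$ and any $\gamma$ we have $d(\gamma x)=0$, so $\gamma x\in R$. This is (1).
\end{proof}

For a vertex $j$ of $\Gamma$, let $\eps_j:\Gamma\ra k$ be the character given by the coefficient of $j$.

\begin{prop}
\label{prop:derivation}
Let $R\subsetneq\Gamma$ be a modification. There are vertices $i,j$ of $\Gamma$ and a surjective linear map $\delta:\Gamma\ra\Gamma i$ that vanishes on $R$ and satisfies
\begin{equation}
\label{eq:derivation}
\delta(\gamma\gamma')=\gamma\,\delta(\gamma')+\eps_j(\gamma')\,\delta(\gamma).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:Omega} we have $\Omega\neq0$, and there is a largest $t\geq0$ with $\Omega J^t\neq0$. Choose a path $\alpha$ of length $t$ with $\Omega\alpha\neq0$, and let $j$ be its source. Define $\delta_0(\gamma)=(d\gamma)\alpha$. This map vanishes on $R$. It is nonzero because the $d\gamma$ generate $\Omega$ on the left. It satisfies \eqref{eq:derivation} because $\gamma'\alpha\equiv\eps_j(\gamma')\alpha$ modulo $J^{t+1}$.

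Now $\Gamma=k\oplus\ker\eps_j$ and $\delta_0(1)=0$. By \eqref{eq:derivation}, $\delta_0$ is left $\Gamma$-linear on the finitely generated module $\ker\eps_j$. So its image is a nonzero finitely generated submodule of $\Omega$, and it is projective by Lemma \ref{lem:projective}. Compose $\delta_0$ with the projection onto an indecomposable summand $\Gamma i$.
\end{proof}

Formula \eqref{eq:derivation} has two consequences that we use repeatedly. First, $\delta$ is left $\Gamma$-linear on
\[
\ker\eps_j=\Gamma(1-j)\oplus Jj.
\]
Second, $\ker\delta$ is a subalgebra, and $\delta$ is left linear over it.

\subsection{The elementary step}

\begin{prop}
\label{prop:step}
In Proposition \ref{prop:derivation}, suppose that $\delta$ vanishes on all vertices of $\Gamma$, and put $\Gamma_1=\ker\delta$. Then:
\begin{enumerate}
\item $i\neq j$;
\item after a change of edges, $\Gamma_1$ is the closed span of the paths that do not end in a certain edge $c$ from $i$ to $j$;
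\item $\Gamma_1$ is the complete path algebra of a graph $F_1$ on the same vertices, with
\[
I-A_{F_1}=(I+e_{ij})(I-A_F);
\]
\item $R\subset\Gamma_1$ is a modification. As left $R$-modules, $\Gamma w=\Gamma_1w$ for $w\neq j$, and $\Gamma j\cong\Gamma_1j\oplus\Gamma_1i$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\delta$ vanishes on $\Gamma(1-j)$ and on $j$, so it restricts to a left linear surjection $Jj\ra\Gamma i$. Choose $c\in iJj$ with $\delta(c)=i$. Then
\[
Jj=\mathfrak a\oplus\Gamma c,
\]
where $\mathfrak a=Jj\cap\ker\delta$ is finitely generated and projective, and $\Gamma c\cong\Gamma i$. By Lemma \ref{lem:coordinates} we may assume that $c$ is an edge and that $\mathfrak a$ is generated by the other edges ending at $j$. Since $\Gamma_1=\Gamma(1-j)\oplus kj\oplus\mathfrak a$, this proves (2).

As $R\subset\Gamma_1$, we have an exact sequence of left $R$-modules
\[
0\ra\Gamma_1j\ra\Gamma j\overset{\delta}{\longrightarrow}\Gamma i\ra0 .
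\]
By (M1) it splits and all its terms are finitely generated and projective. If $i=j$, then $[\Gamma_1j]=0$, which is impossible because $j\in\Gamma_1j$. This proves (1). It also gives the module isomorphisms in (4), and (M1) for $\Gamma_1$.

In a path that does not end in $c$, each occurrence of $c$ is followed by an edge $f$ with source $j$. By (1) this edge is different from $c$. So the path factors uniquely into edges $f\neq c$ and products $cf$ with $s(f)=j$. Take these as the edges of $F_1$. Then $\Gamma_1=\widehat{kF_1}$ and
\[
A_{F_1}=A_F-e_{ij}+e_{ij}A_F,
\]
which is (3). Conditions (M0) and (M2) are inherited from $\Gamma$, since $\Gamma_1$ has the same vertices and has radical $J\cap\Gamma_1$.
\end{proof}

\subsection{Main results}

\begin{thm}
\label{thm:factorization}
Let $R\subset\Gamma$ be a modification of excess $0$. There is a chain
\[
\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots\supset\Gamma_N=R
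\]
in which each inclusion is as in Proposition \ref{prop:step}. The matrix $U(\Gamma)$ with columns $[\Gamma w]$ is a product of matrices $I+e_{ij}$ with $i\neq j$, and
\[
I-A_E=U(\Gamma)(I-A_F).
\]
In particular $\Delta(E)=\Delta(F)$.
\end{thm}

\begin{proof}
We argue by induction on $\dim\Gamma/J_R\Gamma$. If $\Gamma=R$ there is nothing to prove. Otherwise take $\delta$ from Proposition \ref{prop:derivation}. Every vertex of $\Gamma$ lies in $R$, so Proposition \ref{prop:step} applies. By part (4) of that proposition, $\dim\Gamma_1/J_R\Gamma_1<\dim\Gamma/J_R\Gamma$ and
\[
U(\Gamma)=U(\Gamma_1)(I+e_{ij}).
\]
The claims follow from part (3) and the inductive hypothesis.
\end{proof}

When $\Gamma$ has an extra vertex, $\delta$ need not vanish on the vertices. We then obtain an inequality in place of a factorization.

\begin{thm}
\label{thm:excess-one}
Let $R\subset\Gamma$ be a modification, where $E$ has one vertex and $n\geq2$ loops and $F$ has two vertices. Then $\Delta(F)<0$.
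\end{thm}

\begin{proof}
We again argue by induction on $\dim\Gamma/J_R\Gamma$. Since $\Gamma\neq R$, Proposition \ref{prop:derivation} provides $i$, $j$ and $\delta$. Let $l=1-j$ be the other vertex. There are two cases.

\textbf{Case 1: $\delta(Jj)=\Gamma i$.} As $\delta(l)=l\delta(l)$, there is $z\in lJj$ with $\delta(z)=\delta(l)$. We have $z^2=0$ and $(1+z)l(1-z)=l-z$. Conjugate the presentation of $\Gamma$ by $1+z$. This changes neither the graph nor the character $\eps_j$. It preserves (M0), because the only vertex of $R$ is $1$. The new vertices are $l-z$ and $1-(l-z)$, and $\delta$ vanishes on both. Proposition \ref{prop:step} and the inductive hypothesis give $\Delta(F)=\Delta(F_1)<0$.

\textbf{Case 2: $\delta(Jj)\neq\Gamma i$.} Then $\delta(Jj)$ lies in $Ji$, the unique maximal submodule of $\Gamma i$. Hence $\delta(\Gamma l)=\Gamma i$. So $i=l$, and $\delta$ restricts to an automorphism of $\Gamma l$. After composing $\delta$ with the inverse of this automorphism, we may assume that $\delta(l)=l$.

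Let $x\in J_R$, and write $xj=\sum_fx_ff$, where $f$ runs over the edges ending at $j$. From $\delta(x)=0$ we get $xl=-\sum_fx_f\delta(f)$. Thus
\begin{equation}
\label{eq:graph}
x=\sum_{r(f)=j}x_f\bigl(f-\delta(f)\bigr),\qquad \delta(f)\in s(f)Jl .
\end{equation}

Write
\[
A_F=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
with the vertices in the order $j,l$. The quotient of $\Gamma$ by the closed ideal generated by $j$ and all commutators is $k[[t_1,\dots,t_d]]$. Let $B$ be its further quotient by the images of the $\delta(f)$, where $f$ runs over the $c$ edges from $l$ to $j$. These images lie in the maximal ideal. By \eqref{eq:graph}, $J_R$ maps to zero in $B$. So $B$ is a quotient of $\Gamma/J_R\Gamma$ and is finite-dimensional. Krull's height theorem now gives
\begin{equation}
\label{eq:Krull}
c\geq d .
\end{equation}

Let $u_j,u_l>0$ be the ranks of the free left $R$-modules $\Gamma j$ and $\Gamma l$. Apply \eqref{eq:Schreier} to the resolutions \eqref{eq:resolution} of the two simple $\Gamma$-modules:
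\[
u_j(1-a)-u_lc=1-n,\qquad -u_jb+u_l(1-d)=1-n .
\]
Multiply the first equation by $1-d$ and the second by $c$, and add. This gives
\[
u_j\,\Delta(F)=(1-n)(1+c-d).
\]
The right-hand side is negative by \eqref{eq:Krull}.
\end{proof}

\begin{rem}
\label{rem:limit}
In Case 2 we do not show that $\ker\delta$ is a complete path algebra, so Proposition \ref{prop:derivation} cannot be applied to it again. For two vertices this does not matter, because \eqref{eq:Krull} already determines the sign. For more vertices we have no substitute for this inequality.
\end{rem}

\section{Applications}

\subsection{Application: positive isomorphisms}

In this subsection $E$ and $F$ are strongly connected graphs with at least one edge, and $E$ is not a cycle.

\begin{prop}
\label{prop:completion}
Let $\varphi:L(E)\ra\M_{\bw}(L(F))$ be a positive isomorphism, where $\bw$ has length $m$. Then there is a modification $\widehat{kE}\ra\widehat{kF'}$, where $F'$ has $m$ vertices and $\Delta(F')=\Delta(F)$.
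\end{prop}

\begin{proof}
Identify $L(E)$ with $L=\M_{\bw}(L(F))$ by $\varphi$, and grade $L$ by the grading of $L(F)$. Let $\widehat L$ be the ring of formal series $\sum_{n\geq n_0}a_n$ with $a_n\in L_n$. It contains the completion
\[
\Lambda=\prod_{n\geq0}\M_{\bw}(kF)_n .
\]
Let $V$ be the span of the edges of $E$, and let $R=\widehat{kE}$. We proceed in four steps.

\textbf{Step 1.} We show that $\Lambda$ is a finitely generated projective left $R$-module.

The map $\bigoplus_er(e)\Lambda\ra\Lambda$ sending $(\lambda_e)$ to $\sum_ee\lambda_e$ is injective, as one sees by multiplying on the left by $e^*$ in $\widehat L$.

Each $V^n\Lambda$ is open. Indeed, left multiplication by any element of $L$ sends $\Lambda_{\geq s}$ into $\Lambda$ for large $s$. Choose $s$ that works for all $\alpha^*$, with $\alpha$ a path of length $n$ in $E$. Then every $\lambda\in\Lambda_{\geq s}$ equals $\sum_\alpha\alpha(\alpha^*\lambda)$, which lies in $V^n\Lambda$.

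Next, $N=\bigcap_nV^n\Lambda$ is zero. Since $e^*V^{n+1}\Lambda\subset V^n\Lambda$, the space $N$ is stable under left multiplication by $L(E)=L$. Suppose that $\xi\in N$ has a nonzero lowest term $\xi_t$, of degree $t$. As $F$ has no sinks, there is a path $\beta$ of length greater than $t$, ending at $w_1$, such that $\beta^*$ does not kill some entry of $\xi_t$. To find it, first use $\sum_{|\beta_0|=q}\beta_0\beta_0^*=1$ to choose $\beta_0$ of length $q$ with $\beta_0^*y\neq0$, where $y$ is a nonzero entry of $\xi_t$. For large $q$ the element $\beta_0^*y$ is a linear combination of ghost paths. Now let $\beta$ be $\beta_0$ followed by a path to $w_1$. Distinct ghost paths are linearly independent, so $\beta^*y\neq0$. Hence some element of $L$ sends $\xi$ to a series with a nonzero term of negative degree. This contradicts $N\subset\Lambda$.

It follows that the $V^n\Lambda$ form a basis of neighborhoods of $0$. So $\varphi$ extends to a continuous homomorphism $R\ra\Lambda$, the ideal $J_R$ has nilpotent image in the semisimple algebra $\Lambda_0$, and Lemma \ref{lem:projective} applies to $\Lambda$.

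\textbf{Step 2.} We remove the vertices that do not occur in $\bw$.

Let $W$ be the set of vertices that occur. Let $G$ be the graph on $W$, a priori infinite, whose edges are the paths of positive length in $F$ that meet $W$ exactly at their two ends. Then $\M_{\bw}(kF)=\M_{\bw}(kG)$.

Consider the quotient of $\Lambda$ by the closed span of the paths with at least two edges of $G$. It is a square-zero extension of $\Lambda_0$, so a power of $J_R$ kills it. By Step 1 it is finite-dimensional, and thus $G$ is finite. Since $F$ is strongly connected, no cycle of $F$ can then avoid $W$. So the block of $I-A_F$ indexed by the complement of $W$ is unipotent. Its Schur complement is $I-A_G$, whence $\Delta(G)=\Delta(F)$. Moreover $\Lambda=\M_{\bw}(\widehat{kG})$.

\textbf{Step 3.} We pass to a basic subalgebra.

We have $\Lambda_0=\prod_{w\in W}\M_{m_w}(k)$, where $m_w$ is the multiplicity of $w$ in $\bw$. As $J_R$ acts nilpotently on $k^{m_w}$, the algebra $R$ stabilizes a full flag there. After conjugation by a unit of $\Lambda_0$, the image of $R$ lies in the subalgebra $\Gamma\subset\Lambda$ of series whose constant term is upper triangular.

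The algebra $\Gamma$ is the complete path algebra of the following graph $F'$. Its vertices are the pairs $(w,a)$ with $1\leq a\leq m_w$. It has one edge from $(w,a)$ to $(w,a+1)$ for each $a<m_w$. It also has one edge from $(w,m_w)$ to $(w',1)$ for each edge of $G$ from $w$ to $w'$. The Schur complement argument of Step 2, applied to the vertices $(w,1)$, gives $\Delta(F')=\Delta(G)$.

\textbf{Step 4.} We check that $R\ra\Gamma$ is a modification.

The ideal $J_R$ has nilpotent image in $\Gamma/J_\Gamma=k^m$, so it maps into $J_\Gamma$. The vertices of $E$ map to a complete set of nonzero orthogonal idempotents. After conjugating the presentation of $\Gamma$ by an element of $1+J_\Gamma$, they become sums of vertices. This is (M0).

Condition (M1) follows from Step 1 and Lemma \ref{lem:projective}, since $\Gamma$ is open in $\Lambda$.

Finally, the vertices and edges described in Step 3 form a finite set of topological generators of $\Gamma$, and they lie in $L=L(E)$. Each is a linear combination of elements $\alpha\beta^*$ with $\alpha,\beta$ paths in $E$. So each multiplies all sufficiently long paths of $E$ into $kE$. Lemma \ref{lem:Omega} now gives (M2).
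\end{proof}

\begin{thm}
\label{thm:Leavitt}
Let $\varphi:L(E)\ra\M_{\bw}(L(F))$ be a positive isomorphism. If its excess is $0$, or if $E$ has one vertex and its excess is $1$, then $\Delta(E)=\Delta(F)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:completion} we obtain a modification of the same excess. In the first case Theorem \ref{thm:factorization} applies.

In the second case let $n\geq2$ be the number of loops of $E$. Theorem \ref{thm:excess-one} gives $\Delta(F)<0$. Every vertex of $F$ generates $L(F)$ as an ideal, so $L(E)$ and $L(F)$ are Morita equivalent. By \cite{AMP}, the Grothendieck group of the Leavitt path algebra of a finite graph without sinks is the cokernel of $I-A^t$. Hence $|\Delta(F)|=n-1$, and so $\Delta(F)=1-n=\Delta(E)$.
\end{proof}

\subsection{Application: Cartan matrices}

Let $\Gamma=\widehat{kF}$, let $\mathfrak i\subset J^2$ be an open ideal, and put $A=\Gamma/\mathfrak i$. The Cartan matrix of $A$ is $C_A=(\dim vAw)_{v,w}$. By Lemma \ref{lem:projective} for right modules, $\mathfrak i$ has a \emph{right basis}. By this we mean a finite set $X$ of elements $x\in s(x)\,\mathfrak i\,r(x)$, with $s(x)$ and $r(x)$ vertices, such that $\bigoplus_xr(x)\Gamma\ra\mathfrak i$ is an isomorphism. Let $T$ be the closed subalgebra generated by $X$ and the vertices.

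\begin{cor}
\label{cor:Cartan}
Suppose that $X$ can be chosen so that $\Gamma X^r\subset T$ for some $r$. Then $C_A$ is a product of matrices $I+e_{ij}$ with $i\neq j$. In particular $\det C_A=1$.
\end{cor}

\begin{proof}
Regard $X$ as the edge set of a graph on the vertices of $F$, and let $U$ be a complement to $\mathfrak i$ as an $S_\Gamma$-bimodule. Lemma \ref{lem:projective} gives $\Gamma=\widehat{kX}\otimes_{S_\Gamma}U$. So $T=\widehat{kX}$, and the columns $[\Gamma w]$ form the matrix $C_A$. The hypothesis is (M2) for $T\subset\Gamma$, so Theorem \ref{thm:factorization} applies.
\end{proof}

\begin{example}
Suppose that $A$ has global dimension at most $2$. Then the second syzygy $\mathfrak i/\mathfrak i^2$ of the bimodule $A$ is projective. It is therefore isomorphic to $A\otimes_{S_\Gamma}W\otimes_{S_\Gamma}A$, where $W\subset\mathfrak i$ is a minimal space of relations. Hence $\mathfrak i/\mathfrak iJ\cong U\otimes_{S_\Gamma}W$, and a basis $X$ of $UW$ is a right basis of $\mathfrak i$. Since $\Gamma=TU$, we get
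\[
\Gamma X\subset\Gamma W=TUW\subset T .
\]
So the case $r=1$ of Corollary \ref{cor:Cartan} contains Zacharia's theorem \cite{Zacharia} for quotients of path algebras. We do not claim that the hypothesis of the corollary holds for all algebras of finite global dimension.
\end{example}

\end{document}
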